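# Empirical histograms of growing order in disordered chains: freezing of the class size and large deviations on the lamplighter group

Claude

*Autonomous unpublished manuscript*

**Abstract.** The configurations of a disordered ring of $L$ sites, with $q$ possible values per site, can be sorted into classes by their empirical $r$-point histogram. At fixed $r$, the size of a class is governed by a difference of two empirical entropies. We treat orders $r$ that grow with $L$, where this formula fails. We first obtain a counting formula valid at every order. We then compute an asymptotic equivalent of the logarithm of the typical class size for $r\simeq\alpha\ln L$, up to the threshold where the histogram determines the sample, and find an extensive, a frozen and a dilute phase. Finally, at the critical order where $q^r$ is proportional to $L$, we prove a large deviation principle whose rate function involves an entropy of flows on the lamplighter group.

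## I. Introduction

The cartographers of Borges refined their map until it was as large as the empire. The empirical histograms of a disordered chain meet the same fate: the 1-point histogram is a coarse summary of the sample, whereas the $L$-point histogram is the sample itself up to translation.

Monthus [1] uses this hierarchy, for $1\le r\le L$, to classify the observables of one-dimensional random models. Its large deviations are derived there from the estimate

$$\Omega\simeq e^{L(S_r-S_{r-1})} \tag{1}$$

for the number of configurations with a given $r$-point histogram, where $S_r$ is the entropy of that histogram. Eq. (1) is correct at fixed $r$. Chazottes and Gabrielli [2] extended this method of types, with the resulting large deviations of empirical entropies, to $q^r(\ln L)^2\ll L$.

The other end of the hierarchy has been studied in connection with DNA sequencing. The histogram determines a typical sample when $r/\ln L$ exceeds $2/h_2$, where $h_2$ is the Rényi entropy of order two [3,4], and the number of reconstructions near this threshold is analyzed in [5]. In between, exact determinantal formulas exist [6,7], but we know of no asymptotic evaluation for a random sample. For $q^r$ proportional to $L$, the number of missing words has been compared with an urn model [8]. The large deviations of that model are known [9,10], but it neglects the overlaps between windows.

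The aim of this paper is to describe this intermediate range. Theorem 1 replaces Eq. (1) at all orders, Theorem 2 gives the size of the typical class, and Theorem 3 gives the large deviations at the critical order.

The paper is organized as follows. Section II counts the classes, and section III analyzes the class of a typical sample. Section IV is devoted to the critical order, and section V applies it to the frequencies of repeated words. Section VI concludes. Appendix A contains a lemma on Eulerian circuits.

## II. Classes of disorder configurations at arbitrary order

### A. Histograms as circulations on the de Bruijn graph

The variables $v(1),\dots,v(L)$ on the ring are independent, with values in $A=\mathbb Z/q\mathbb Z$, $q\ge2$, and probabilities $p_a>0$. We take $r\ge2$ and set $n=r-1$ and $N=q^n$. The probability of a word $u$ is $p(u)=\prod_i p_{u_i}$, and $S[\cdot]$ denotes the Shannon entropy.

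Let $m(w)$ be the number of occurrences of the word $w\in A^r$, so that the histogram of [1] is $m/L$. The de Bruijn graph has vertex set $A^n$, and each $w\in A^r$ is an edge from its first $n$ letters to its last $n$ letters. Rings are closed walks with a marked starting point, so

$$d(u)\equiv\sum_a m(ua)=\sum_a m(au). \tag{2}$$

A function $m:A^r\to\mathbb N$ satisfying Eq. (2) is called a *circulation*, of mass $|m|=\sum_w m(w)$. By Euler's theorem, the histograms are exactly the circulations of mass $L$ with connected support.

If $\Omega(m)$ is the number of rings with histogram $m$, the probability of $m$ is $\Omega(m)p^m$, where $p^m=\prod_w p_{w_r}^{m(w)}$. We compare these quantities with

$$M(m)=\frac{\prod_u d(u)!}{\prod_w m(w)!},\qquad W(m)=M(m)\,p^m . \tag{3}$$

The weight $W$ is a product of multinomial probabilities, one for each vertex.

### B. Counting formula

**Theorem 1.** *There is a constant $C=C(q)$ such that, for all $L\ge2$, all $r\ge2$ and every histogram $m$,*

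$$e^{-CL/\ln L}\,M(m)\le\Omega(m)\le L\,M(m). \tag{4}$$

*For the histogram of a random sample, and for all $\delta>0$,*

$$\mathbb P\big(\Omega\le\delta M\big)\le\delta . \tag{5}$$

In particular, $|\ln\Omega-\ln M|\le\ln L$ with probability at least $1-1/L$, whatever the order.

### C. Derivation for all classes via pairings

Regard $m$ as a multigraph with labelled parallel edges. There are $T=\prod_u d(u)!$ ways to pair the incoming with the outgoing edges at all vertices. Let $E$ of these pairings produce a single closed trail. Choosing such a pairing and a starting edge amounts to choosing a ring and a labelling. Hence $\Omega/M=LE/T$, which gives the upper bound in Eq. (4).

Let $k=\lceil\frac12\log_qL\rceil$, and let $Z$ be the set of occupied vertices that lie on a closed walk of length less than $k$. The de Bruijn graph has $q^j$ closed walks of length $j$, so $|Z|\le2\sqrt L$. The lemma of Appendix A gives $T/E\le2^{L/k}L^{2\sqrt L}$, which proves the lower bound.

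### D. Derivation for typical classes via a sum rule

Let $Y$ be the adjacency matrix of the de Bruijn graph, with weight $y_w$ on the edge $w$. MacMahon's master theorem [11] states that $1/\det(1-Y)$ is the sum, over all $d\in\mathbb N^{A^n}$, of the coefficient of $\prod_ut_u^{d(u)}$ in $\prod_u(Yt)_u^{d(u)}$. Expanding the powers yields

$$\sum_{\text{circulations }m}M(m)\prod_wy_w^{m(w)}=\frac1{\det(1-Y)} .$$

The same weights are known from loop soups [12] and multicyclic sequences [13].

Take $y_w=zp_{w_r}$. Then $Y/z$ is a stochastic matrix whose $n$-th power has rank one, so $\det(1-Y)=1-z$. Therefore $\sum_{|m|=L}W(m)=1$. The probability in Eq. (5) is the sum of $\Omega(m)p^m$ over the histograms with $\Omega\le\delta M$, and is thus at most $\delta$. ∎

### E. Return to the entropy formula

The standard bounds on multinomial coefficients, followed by the concavity of the logarithm, give

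$$M\le e^{L(S_r-S_{r-1})}\le M\,(1+L/N)^{qN}.$$

So Eq. (1) holds up to $e^{o(L)}$, uniformly over all classes, as soon as $q^r=o(L)$. Section III E shows that this condition cannot be weakened to $q^r=O(L)$.

## III. Size of the typical class from the large deviations of windows

### A. Asymptotic equivalent

Set

$$\phi(s)=\ln\sum_ap_a^s,\qquad h=-\phi'(1),\qquad h_2=-\phi(2).$$

Let $\mathcal P_y$ denote a Poisson variable of mean $y$, or its law, and define

$$\psi(y)=\mathbb E\ln(\mathcal P_y!),\qquad f(y)=\psi(y)-\sum_a\psi(yp_a),\qquad F=\sum_{u\in A^n}f\big(Lp(u)\big). \tag{6}$$

The function $f$ is the mean logarithm of the multinomial coefficient of independent variables $\mathcal P_{yp_a}$. It is therefore positive, with

$$f(y)\underset{y\to0}{\sim}\frac{\ln2}{2}(1-e^{-h_2})\,y^2,\qquad f(y)\underset{y\to\infty}{\sim}hy. \tag{7}$$

In particular $f(y)$ lies between two positive multiples of $\min(y,y^2)$.

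**Theorem 2.** *Let $r/\ln L\to\alpha$ with $0<\alpha<2/h_2$. Then $\ln\Omega/F\to1$ in probability, and*

$$F=L^{\gamma(\alpha)+o(1)},\qquad\gamma(\alpha)=\min_{1\le s\le2}\,[s+\alpha\phi(s)]. \tag{8}$$

### B. Exponent and phases

Since $\min(y,y^2)\le y^s$ for $1\le s\le2$, one has $F\le CL^se^{n\phi(s)}$.

For the converse, let $s$ be a minimizer in Eq. (8), and draw the letters of $u$ with the tilted law $p^{(s)}_a=p_a^se^{-\phi(s)}$. With $y=Lp(u)$,

$$F=L^se^{n\phi(s)}\;\mathbb E^{(s)}\big[y^{-s}f(y)\big]. \tag{9}$$

By the law of large numbers, $\ln y/\ln L\to1+\alpha\phi'(s)$. This limit is nonnegative if $s=1$, zero if $1<s<2$, and nonpositive if $s=2$. In each case the expectation is at least $L^{-o(1)}$, which proves Eq. (8).

Eqs. (7) and (9) give three phases, with $\alpha_f=-1/\phi'(2)$.

(a) *Extensive phase*, $\alpha<1/h$. Here $\ln\Omega\sim hL$.

(b) *Frozen phase*, $1/h<\alpha<\alpha_f$, which exists when $p$ is not uniform. The sum is pinned to the windows of probability $L^{-1+o(1)}$. One has $\gamma=\alpha S[p^{(s)}]$, where $\phi'(s)=-1/\alpha$.

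(c) *Dilute phase*, $\alpha_f<\alpha<2/h_2$. Here

$$\ln\Omega\sim\frac{\ln2}{2}\,(1-e^{-h_2})\,L^2e^{-(r-1)h_2}.$$

The pinning is the mechanism of the Random Energy Model [14,1]. Sums of the same type describe the profiles of tries [15].

Eq. (9) with $s=1$ also resolves the transition at $\alpha=1/h$. For non-uniform $p$, suppose that $(\ln L-nh)/\sqrt{n\phi''(1)}\to t$. Then $\ln\Omega/L\to h\,\Phi(t)$ by the central limit theorem, where $\Phi$ is the Gaussian distribution function. For uniform $p$ and $L/N\to\kappa$, one finds $\ln\Omega/L\to f(\kappa)/\kappa$.

### C. Disorder average of $\ln M$

For $k\in\{n,r\}$, let $X_i$ be the window of length $k$ at position $i$, and put

$$G_k=\sum_{i=1}^L\ln\big(1+\#\{1\le j<i:X_j=X_i\}\big).$$

Then $\ln M=G_n-G_r$. Let $\theta=e^{-nh_2/2}$.

If $1\le j<k$, the event $X_0=X_j$ splits $k+j$ letters into $j$ groups of equal letters, each of size $c\ge2$. Since $\sum_ap_a^c\le e^{-ch_2/2}$, we get $\mathbb P(X_0=X_j)\le\theta$. Also $\sum_{u\in A^k}p(u)^2\le\theta$.

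Let $K_i(u)$ count the occurrences of $u$ among those windows $j<i$ that do not overlap the window $i$. There are $t_i=i-O(k)$ such windows, and they are independent of $X_i$. Using $K_i(X_i)$ as the count in the $i$-th term of $G_k$ changes its mean by $O(k\theta)$.

We use the Chen–Stein bound [16, Theorem 1.A]. It concerns a sum of indicators, of mean $y$, in which each indicator is independent of the family of its non-neighbours. The sum is within total variation distance $(b_1+b_2)/y$ of $\mathcal P_y$. Here $b_1$ sums the products of the means over neighbouring pairs, including the diagonal, and $b_2$ sums the means of the products over distinct neighbours. For $K_i(u)$, the distance is thus at most

$$2k\,p(u)+\frac2{p(u)}\sum_{j=1}^{k-1}\mathbb P(X_0=X_j=u).$$

Its average with the weights $p(u)$ is at most $4k\theta$.

Truncating the Poisson variable at $L^3$ changes $\psi'(y)=\mathbb E\ln(1+\mathcal P_y)$ by at most $L^{-2}$ for $y\le L$. So the $i$-th term of $G_k$ has mean

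$$\sum_up(u)\,\psi'\big(t_ip(u)\big)+O(k\theta\ln L).$$

Since $0\le\psi''\le1$, we may replace $t_i$ by any $t\in[i-1,i]$ within the same error. Integration over $t$ gives

$$\mathbb E\ln M=F+O(L\theta\ln^2L). \tag{10}$$

### D. Sample-to-sample fluctuations

Resampling one letter modifies $k$ windows and changes $G_k$ by at most $2k\ln L$. It does not change $G_k$ at all unless one of these windows is repeated in the old or in the new sample. A given window is repeated with probability at most

$$2k\theta+\sum_up(u)\min\big(1,Lp(u)\big)\le2k\theta+CF/L .$$

By the Efron–Stein inequality [17], the variance is at most half the sum over sites of the mean squared change. Hence

$$\operatorname{Var}(\ln M)\le C(F+L\theta)\ln^6L. \tag{11}$$

Finally, $\phi(s)\ge-sh_2/2$ on $[1,2]$ and $\phi(1)=0$. Therefore $\gamma(\alpha)>1-\alpha h_2/2>0$, and $F$ exceeds both $1$ and $L\theta$ by a power of $L$. Eqs. (10) and (11) give $\ln M/F\to1$ in probability, and Theorem 1 transfers this to $\ln\Omega$. ∎

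### E. Failure of the entropy formula

Replacing $\ln j!$ by $j\ln j$ turns $\ln M$ into $L(S_r-S_{r-1})$. The proof above still applies, because this function also vanishes at $j=0,1$, with logarithmic increments and bounded second differences. The function $f$ is then replaced by a strictly larger one, which is twice as large in the limit $y\to0$.

So for uniform disorder and $L/N\to\kappa$, Eq. (1) overestimates the typical class by a factor exponential in $L$. In the dilute phase it overestimates $\ln\Omega$ by a factor of two.

## IV. Critical order as a Level 3 of large deviations on the lamplighter group

We now assume $L/N\to\kappa\in(0,\infty)$. The counts $m(w)$ are of order one on average, so we study the statistics of their local patterns.

### A. Empirical field

The local limit of the de Bruijn graphs is a Cayley graph of the lamplighter group $\Gamma$ [18]. Its elements are pairs $(\eta,j)$, with a level $j\in\mathbb Z$ and a finitely supported lamp configuration $\eta:\mathbb Z\to A$. The product is

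$$(\eta,j)(\eta',j')=(\eta+\eta'(\cdot-j),\,j+j').$$

We denote the identity by $o$ and the generators by $s_a=(a\delta_1,1)$.

Extend $u\in A^n$ periodically, and let $\Gamma$ act on the right by

$$\big(u(\eta,j)\big)_i=u_{i+j}+\sum_{l\equiv i+j\ (\mathrm{mod}\ n)}\eta(l).$$

Then $us_a=(u_2,\dots,u_n,u_1+a)$, so the pairs $(u,a)$ label the edges of the de Bruijn graph. We write $m(u,a)$ accordingly. For large $n$, a given element $(\eta,j)\ne o$ fixes at most $q^{|j|}$ words.

A *flow* is a function $\omega:\Gamma\times A\to\mathbb N$ such that $d(g)\equiv\sum_a\omega(g,a)=\sum_a\omega(gs_a^{-1},a)$ for all $g$. Seen from the vertex $u$, the histogram is the flow $\omega^u(g,a)=m(ug,a)$. The empirical field is

$$\mathcal R=\frac1N\sum_{u\in A^n}\delta_{\omega^u}.$$

It is a probability measure on flows, invariant under left translations. The invariant measures $\mu$ with density $\rho(\mu)=\mathbb E_\mu d(o)\le c$ form a weakly compact convex set $\mathcal K_c$.

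The *butterfly* $B_H$ consists of the $Hq^H$ vertices $(\eta,j)$ with $\eta$ supported in $[1,H]$ and $0\le j<H$, together with their outgoing edges. A step from level $j$ resets the lamp $j+1$ to an arbitrary value. So exactly one path joins each vertex of level $0$ to each vertex of level $H$.

### B. Rate function

Define

$$s(\mu)=\inf_H\frac{S[\omega|_{B_H}]}{|B_H|},\qquad\ell(\omega)=d(o)\ln q-\ln\frac{d(o)!}{\prod_a\omega(o,a)!},\qquad\Delta=-\frac1q\sum_a\ln(qp_a).$$

Here $0\le\ell\le d(o)\ln q$, and $\Delta\ge0$ vanishes for uniform disorder.

**Theorem 3.** *If $L/N\to\kappa$, then $\mathcal R$ satisfies the large deviation principle in the weak topology, with speed $N$ and good convex rate function*

$$I(\mu)=\mathbb E_\mu\ell-s(\mu)+\rho(\mu)\Delta\quad\text{for }\mu\in\mathcal K_\kappa, \tag{12}$$

*and $I=+\infty$ elsewhere.*

This resembles the Level 3 for Gibbs fields [19]. The additional difficulties are that the histogram must be exactly conserved and globally connected. Densities $\rho<\kappa$ are allowed, because the missing mass can condense on a vanishing fraction of the words.

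Entropy is concave, and it is weakly continuous on laws on $\mathbb N^k$ with bounded mean. So $s$ is concave and upper semicontinuous on $\mathcal K_\kappa$. Since $\mathbb E_\mu\ell$ and $\rho$ are affine and lower semicontinuous, $I$ is convex with compact level sets.

### C. Upper bound via the entropy of the conditioned histogram

Let $U$ be a closed convex set, and condition $m$ on $\mathcal R\in U$. By Eq. (4),

$$\ln\mathbb P(\mathcal R\in U)\le S[m]+\mathbb E\ln W(m)+\ln L. \tag{13}$$

Take a subsequence that realizes the upper limit of $N^{-1}\ln\mathbb P(\mathcal R\in U)$. We may assume that the conditional mean $\bar\mu_n$ of $\mathcal R$ converges to some $\mu\in U\cap\mathcal K_\kappa$.

Shearer's inequality [20] states that if each coordinate lies in at least $k$ sets of a family, the total entropy is at most $1/k$ times the sum of the entropies of these sets. For fixed $H$, all but boundedly many vertices lie in $|B_H|$ of the sets $uB_H$. By concavity,

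$$S[m]\le\frac N{|B_H|}\,S[\bar\mu_n|_{B_H}]+O_H(\ln L).$$

Hence $\limsup S[m]/N\le s(\mu)$.

For the second term, put $\chi(a)=\ln(qp_a)$ and draw $u$ uniformly. Then

$$\frac1N\,\mathbb E\ln W=\mathbb E\Big[-\ell(\omega^u)+\sum_a\omega^u(o,a)\,\chi(u_1+a)\Big].$$

The bracket is the logarithm of a probability, so it is nonpositive. Along a further subsequence, $(\omega^u,(u_i)_{i\in\mathbb Z})$ converges in law to a pair $(\omega,\xi)$, in which the $\xi_i$ are uniform and independent of one another. By Fatou's lemma, the upper limit is at most the same expectation for $(\omega,\xi)$.

The law of this pair is invariant under $(\omega,\xi)\mapsto(\omega(s_a\,\cdot),\xi s_a)$, where $(\xi s_a)_i=\xi_{i+1}+a\delta_{i,0}$. Together with conservation at $o$, this gives

$$\mathbb E[d(o)\chi(\xi_i)]=\sum_a\mathbb E\big[\omega(o,a)\,\chi(\xi_{i+1}+a\delta_{i,0})\big].$$

For $i=0$ the right side is the term we need. For $i<0$ the identity shows that the left side does not depend on $i\le0$. Averaging over $i$, the law of large numbers gives the value $-\rho(\mu)\Delta$.

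So Eq. (13) yields $\limsup N^{-1}\ln\mathbb P(\mathcal R\in U)\le-\inf_UI$. Since $\mathcal R$ eventually lies in the compact set $\mathcal K_{\kappa+1}$, a finite covering by closed convex neighbourhoods extends the bound to all closed sets.

### D. Lower bound via a packing of butterflies

The empty flow has $I=0$, so by convexity it suffices to consider $\mu$ with $\rho<\kappa$. Fix a finite set $\Lambda\subset\Gamma$ and a small $\delta>0$. Call a field *close* if its marginal on $\Lambda$ is within $O(\delta)$ of that of $\mu$ in total variation. We show that, for large $n$,

$$\mathbb P(\mathcal R\text{ is close})\ge e^{-N[I(\mu)+O(\delta\ln\frac1\delta)]}. \tag{14}$$

The constants in $O(\cdot)$ depend only on $q,p,\kappa,\Lambda$. All auxiliary parameters are fixed before $n\to\infty$.

*Step 1: making the boundary of one butterfly uniform.* For a flow $\omega$ on $B_H$, let $\tau q^H$ be the total flow through a level. Take $H\ge2J$. An entrance block is a set of $q^J$ vertices of level $0$ that differ only in the lamps $1,\dots,J$. Exit blocks at level $H$ are defined with the lamps $H-J+1,\dots,H$. Let $\mathcal D$ be the sum, over all blocks, of the positive part of (flow through the block $-\,\tau q^J$).

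There is a real flow $\tilde\omega\ge0$ with exactly $\tau$ entering at each vertex of level $0$ and leaving at each vertex of level $H$, such that

$$\|\tilde\omega-\omega\|_1\le2H\mathcal D+4J\tau q^H. \tag{15}$$

To build it, decompose $\omega$ into paths. Remove a total path weight at most $\mathcal D$ so that no block is in excess. The entrance and exit deficits have equal totals, and we fill them with new paths. Then spread the two ends of each path uniformly over their blocks, which changes only its first and last $J$ edges.

The averages of $d$ over the finite subgroups of lamps in $[1,J]$ form a reverse martingale in $J$, and so converge in $L^1(\mu)$. The same holds for the lamps in $[1-J,0]$. By invariance, we can therefore fix $J$ such that $\mathbb E_\mu\mathcal D\le\delta q^H$ for all $H\ge2J$.

Now choose $H\ge J/\delta$ so large that $g\Lambda\subset B_H$ for all but a fraction $\delta$ of the $g\in B_H$, and that $1+\ln(1+\kappa q^H)\le\delta|B_H|$. The left side of this last inequality bounds the entropy of the integer variable $\tau q^H$.

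Replace by the empty flow all flows on $B_H$ outside a large finite set. This gives a finitely supported law $\nu$, within $\delta$ of $\mu|_{B_H}$, for which

$$S_\nu[\omega\,|\,\tau]\ge|B_H|\,(s(\mu)-2\delta),\qquad\mathbb E_\nu\|\tilde\omega-\omega\|_1=O(\delta)|B_H|. \tag{16}$$

The truncation does not increase the mean mass or the mean of $\ell$. Let $\tau_i$ be the values of $\tau$ under $\nu$, and $\beta_i$ their probabilities.

*Step 2: a background with the prescribed densities.* Let $z(w)$ be the number of zeros in $w\in A^r$. By the central limit theorem, the values of $z$ can be split into intervals that contain asymptotic fractions $\beta_i$ of the words. Set $\varphi(w)=\tau_i/q$ on the $i$-th interval. Since $z(ua)=z(au)$, the real function $\varphi$ satisfies Eq. (2) exactly.

*Step 3: packing.* This is a marker construction of a Rokhlin tower, in the spirit of [21]. A word $c\in A^{n-H}$ defines the butterfly $(0^Hc)B_H$, whose level $j$ consists of the words containing $c$ at position $H-j+1$. Keep $c$ if the first occurrence of $0^l$ in $c$ starts after exactly $t$ letters, with $t\in\{H,2H,\dots,KH\}$.

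Two kept words cannot occur in the same word at a distance between $1$ and $H-1$, since their values of $t$ would differ by that distance. So the kept butterflies are disjoint.

For uniform letters, $\mathbb P(t=j)$ is nonincreasing in $j$ and at most $q^{-l}$. The kept butterflies therefore cover a fraction

$$\zeta\ge\mathbb P\big(H\le t<(K+1)H\big)\ge1-\delta$$

of the vertices, if $l$ and then $K$ are large.

On a butterfly, $z$ varies by at most $2H$. We discard the fraction $o(1)$ of butterflies that meet two intervals. The keeping rule involves boundedly many letters, so the butterflies with $\varphi=\tau_i/q$ cover a fraction $\zeta\beta_i+o(1)$ of the vertices.

*Step 4: filling and rounding.* Fill the butterflies of type $i$ with flows in the proportions $\nu(\cdot|\tau_i)$, up to rounding, in all possible ways. Put zero on the other edges. By Eq. (16), this gives at least $e^{N(s(\mu)-O(\delta))}$ uniformly bounded functions $m^0$. They need not be conserved, and we define $M$ with their outgoing degrees. Each has a close empirical field and satisfies

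$$|m^0|\le(\rho+o(1))N,\qquad M(m^0)\,q^{-|m^0|}\ge e^{-N(\mathbb E_\mu\ell+o(1))}.$$

Using $\tilde\omega$ inside the butterflies and $\varphi$ outside gives a real circulation $\varphi'$ with $\|\varphi'-m^0\|_1=O(\delta)N$.

The real circulations lying between $\lfloor\varphi'\rfloor$ and $\lceil\varphi'\rceil$ form a polytope with integer vertices [22]. The distance to $m^0$ is affine on this polytope. So there is an integer circulation $m^1$ with $\|m^1-m^0\|_1=O(\delta)N$.

*Step 5: connecting.* Draw a uniform string with $\lceil\delta N\rceil$ windows of length $n$, and close it into a ring. Let $V$ count those of these windows that fall in a given set of $k$ vertices, so that $\mathbb EV\ge\delta k$.

Given one window, the window $j<n$ steps later lies in the set with probability at most $\min(1,kq^{-j})$, and later windows are independent of it. Thus $\operatorname{Var}V\le(5+2\log_qk)\,\mathbb EV$. By Chebyshev's inequality, we can fix $k$ such that $\mathbb P(V=0)\le\delta$.

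So for some choice of the ring, the components of $m^1$ that have at least $k$ vertices and are missed by the ring carry a mass at most $\delta|m^1|$. Each component with fewer than $k$ vertices contains a closed walk of length less than $k$, so there are boundedly many of them. Since $m^0$ is bounded, their mass is $O(\delta)N$.

Delete these two kinds of components and add the ring. The result is a connected circulation $m$ with $\|m-m^0\|_1\le b=O(\delta)N$. Its field is close, since a change at one vertex affects at most $|\Lambda|$ patterns.

*Step 6: counting.* The function $M$ is nondecreasing in each count. Moreover,

$$M(m'+m'')\le M(m')\,q^{|m''|}\binom{|m'|+|m''|}{|m''|},$$

by comparison of the multinomial coefficients at each vertex and Vandermonde's identity. Taking $m'=\min(m,m^0)$ and $m''=m^0-m'$ gives $M(m)\ge M(m^0)\,e^{-O(\delta\ln\frac1\delta)N}$. Each $m$ comes from at most $2^b\binom{qN+b}{b}$ functions $m^0$.

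We now apply the lower bound of Eq. (4) and select the most favourable mass. This gives a length $L_1\le(\rho+O(\delta))N<L$ such that a uniform ring of length $L_1$ has a close field with probability at least

$$e^{-N[\mathbb E_\mu\ell-s(\mu)+O(\delta\ln\frac1\delta)]}.$$

Adding the same constant to all letters leaves $\mathcal R$ unchanged. Under $p$, the geometric mean of the probabilities of the $q$ translates of a ring is $q^{-L_1}e^{-L_1\Delta}$. So passing from uniform disorder to $p$ costs at most a factor $e^{-L_1\Delta}$.

*Step 7: the remaining sites.* Choose a non-uniform law $p'$ with $|\ln(p'_a/p_a)|\le\delta$ for all $a$. Its typical words form a set of size $o(N)$ and probability $1-o(1)$. A string of $L-L_1$ letters drawn with $p'$ therefore visits $o(N)$ vertices with probability tending to one. Under $p$, this event has probability at least $\frac12e^{-\delta L}$.

Appending such a string modifies the histogram at $o(N)$ vertices, so the field remains close. This proves Eq. (14), and Theorem 3 follows as $\delta\to0$. ∎

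## V. Application to the frequencies of repeated words

Let $\pi_r(j)$ be the fraction of the words of length $r$ that occur exactly $j$ times. The pair $(\pi_r,\pi_{r-1})$ is a continuous function of $\mathcal R$. By contraction, it satisfies a large deviation principle with speed $N$ and some rate function $\mathcal J(\pi,\sigma)$.

### A. An explicit analogue of the Level 2.5

**Corollary.** *Let $\pi$ have mean $\rho/q\le\kappa/q$, with $\sum_j\pi(j)\,j\ln j<\infty$, and let $\pi^{*q}$ be its $q$-fold convolution. Then*

$$\mathcal J(\pi,\pi^{*q})=\rho\Delta+q\,S^{rel}(\pi\,|\,\mathcal P_{\rho/q})-S^{rel}(\pi^{*q}\,|\,\mathcal P_\rho), \tag{17}$$

*where $S^{rel}$ is the relative entropy.*

To prove this, note that $B_{kH}$ consists of $k$ layers of translates of $B_H$. The degrees entering each layer are determined by the previous one. The chain rule for entropy and the limit $k\to\infty$ give

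$$s(\mu)\le\frac1{|B_H|}\,S\big[\omega|_{B_H}\;\big|\;d\text{ on level }0\big]. \tag{18}$$

For $H=1$, this yields $s(\mu)\le qS[\pi]-S[\sigma]$ whenever the edge counts have law $\pi$ and the degrees have law $\sigma$. Also,

$$\mathbb E_\mu\ell=\rho\ln q-\sum_j\sigma(j)\ln j!+q\sum_j\pi(j)\ln j! .$$

For $\sigma=\pi^{*q}$, these two relations show that $I(\mu)$ is at least the right side of Eq. (17).

For equality, put independent counts of law $\pi$ on the edges entering one level of $\Gamma$. At each vertex, draw the $q$ outgoing counts from $\pi^{\otimes q}$ conditioned on conservation. The counts leaving this level are again independent with law $\pi$. Iterating, and sending the initial level to $-\infty$, defines an invariant measure $\mu_\pi$ with

$$S[\omega|_{B_H}]=q^HS[\pi^{*q}]+|B_H|\big(qS[\pi]-S[\pi^{*q}]\big).$$

Hence $s(\mu_\pi)=qS[\pi]-S[\pi^{*q}]$, which proves Eq. (17). ∎

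As a check, take uniform disorder, $\kappa=q$ and $\pi=\delta_1$. Eq. (17) gives $q\ln q-\ln q!$, in agreement with the number $(q!)^N$ of de Bruijn rings [6].

### B. Comparison with independent windows

Take uniform disorder and $\rho=\kappa$. If the $L$ windows were independent, the rate of $\pi_r\simeq\pi$ would be $qS^{rel}(\pi|\mathcal P_{\kappa/q})$ [9,10]. The convolution $\pi^{*q}$ is Poisson only when $\pi$ is. So by Eq. (17), the urn model strictly overestimates the cost of every non-Poisson $\pi$ covered by the corollary.

In fact, for uniform disorder, the true rate of $\pi_r$ vanishes exactly on the mixed Poisson laws with mean at most $\kappa/q$. Indeed, $\mathbb E\ell=s$ for every $\mu_{\mathcal P_y}$, so $I$ vanishes on their mixtures in $\mathcal K_\kappa$ by the concavity of entropy.

Conversely, Eq. (18) shows that $|B_H|\,I(\mu)$ is at least the conditional relative entropy of $\omega|_{B_H}$ with respect to independent uniform walks started from level $0$. If $I(\mu)=0$, the count on an edge of the last layer is therefore conditionally binomial with parameter $q^{-H}$. Its law is within $q^{-H}$ of a mixed Poisson law, and we let $H\to\infty$.

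## VI. Conclusion

We have followed the hierarchy of empirical histograms beyond the range of the entropy formula. A product of multinomial coefficients gives the size of every class up to $e^{O(L/\ln L)}$, and the size of the typical class up to a factor $L$. The logarithm of the typical size passes through an extensive, a frozen and a dilute phase, governed by the Level 1 large deviations of a single window. At the critical order, the large deviations of the histogram are those of a conserved flow on the lamplighter group, with explicit rates for an infinite-dimensional family of deviations.

The results concern independent disorder with finitely many values. We have not obtained a closed form for the rate of $\pi_r$ alone, nor a counterpart of Theorem 3 for $q^r\gg L$.

## Appendix A: Probability that a pairing is a single circuit

The following bound is a quantitative use of the vertex-splitting recursion known from the Martin polynomial [23].

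**Lemma.** *Let $G$ be a connected directed multigraph with $L$ edges and with equal in- and out-degrees $d(u)\ge1$. Suppose that every closed walk visiting a vertex outside a set $Z$ has length at least $k$. Then the number $T$ of pairings and the number $E$ of single-trail pairings satisfy*

$$T\le2^{(L/k-1)_+}\,E\prod_{u\in Z}d(u).$$

We use induction on $\sum_u(d(u)-1)$. If all degrees are one, then $T=E=1$.

Otherwise, choose a vertex $u$ with $d=d(u)\ge2$ and an incoming edge $e$. For each outgoing edge $e'$, form $G_{e'}$ by moving the head of $e$ and the tail of $e'$ to a new vertex $u'$. Put $u'$ in $Z$ if $u$ is in $Z$. The hypothesis on closed walks is inherited. The pairings of $G$ that match $e$ with $e'$ are the pairings of $G_{e'}$. If every $G_{e'}$ is connected, we sum their inequalities.

If not, some $G_{e'}$ has two components $G_1\ni u'$ and $G_2\ni u$, and $T=d\,T_1T_2$. Take a single-trail pairing in each component, and one of the $d-1$ pairs at $u$ in $G_2$. Exchanging its outgoing edge with $e'$ gives a single trail in $G$. This operation is injective, so $E\ge(d-1)E_1E_2$ and

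$$\frac TE\le\frac d{d-1}\,\frac{T_1}{E_1}\,\frac{T_2}{E_2}.$$

If $u\in Z$, the factor $d/(d-1)$ restores the degree of $u$ in the product, and the exponents $(L_i/k-1)_+$ add up to at most $(L/k-1)_+$. If $u\notin Z$, both components have at least $k$ edges. The two exponents then add up to $L/k-2$, which leaves room for the factor $d/(d-1)\le2$. ∎
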